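\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}

\title[Steklov averages and intrinsic graphs]{Steklov averages and Burgers' type
equations for intrinsic graphs in Carnot groups of step 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

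\begin{abstract}
We give a short proof of the theorem of Antonelli, Di Donato and Don that, in a
Carnot group of step 2, a continuous real function $\phi$ has a
$C^1_{\rm H}$-regular intrinsic graph if and only if $D^\phi\phi=\omega$ holds in
distributions for some continuous $\omega$. The forward and backward averages of
$\phi$ in one central direction are sub- and supersolutions along every
characteristic, and this shows at once that distributional solutions are broad
solutions.

We also prove directly the other equivalences in the theorem, previously taken from
a separate work, and the vertical $1/2$-little H\"older estimate. Neither free
groups nor a reduction to the Heisenberg group are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hypersurfaces of class $C^1_{\rm H}$ are the building blocks of the rectifiability
theory for sets of finite perimeter in Carnot groups of step 2 \cite{FSSC03}. Such
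a hypersurface is locally an intrinsic graph $\{w\cdot\phi(w):w\in U\}$, where
$\G=\W\cdot\LL$ is a splitting with $\LL$ one-dimensional and
$\phi\colon U\subseteq\W\to\LL$ is continuous. The functions that arise in this way
are described by a first order system $D^\phi\phi=\omega$ with continuous datum,
which in the first Heisenberg group is Burgers' equation. Since $\phi$ need not be
differentiable, the system has several readings. Precise statements are in
Definition~\ref{def:solutions} and Theorem~\ref{thm:char}.
\begin{itemize}
\item[] \emph{Distributional sense.} The equations are put in divergence form and
tested against smooth functions.
\item[] \emph{Broad sense.} They hold along all characteristics, that is, along all
integral curves of the vector fields that make up $D^\phi$.
\item[] \emph{Broad* sense.} They hold along some characteristics through each
point, defined for a locally uniform time.
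\item[] \emph{Approximate sense.} Locally, $(\phi,\omega)$ is a uniform limit of
pairs that solve the system classically.
\end{itemize}

These notions were compared in the Heisenberg groups in \cite{ASCV06,BSC10a,BSC10b},
and under additional hypotheses in step 2 in \cite{DD18,DD19}. Antonelli, Di Donato,
Don and Le Donne \cite[Theorem 6.17]{ADDL} showed that each of the last three
characterizes $C^1_{\rm H}$ graphs in every group of step 2. The distributional
sense was then settled in \cite{ADD23}.

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{ADD23}}]\label{thm:intro}
Consider a splitting $\G=\W\cdot\LL$ of a step-2 Carnot group with $\dim\LL=1$, and
a continuous function $\phi$ from an open subset of $\W$ to $\LL$. If
$D^\phi\phi=\omega$ in distributions with $\omega$ continuous, then the system also
holds in the broad and broad* senses. Such an $\omega$ exists if and only if the
graph of $\phi$ is a $C^1_{\rm H}$-hypersurface whose tangents are complemented by
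$\LL$.
\end{theorem}

The proof in \cite{ADD23} lifts the system to a free group, shows that it is
invariant under intrinsic translations, and slices it twice to reach the planar
Burgers' equation. There a computation of Dafermos \cite{Daf06} gives a Lipschitz
bound along characteristics, and an argument of Bigolin and Serra Cassano
\cite{BSC10a} supplies suitable curves. These are translated back and projected to
$\G$, which yields the broad* property. The broad property and the regularity of the
graph are then deduced from \cite{ADDL}, where the problem is again lifted to a free
group.

Our proof stays in $\G$. Each equation of the system has the form
$X\phi+\frac12Z(\phi^2)=\omega_X$, with $X$ left-invariant and $Z$ central. Denote by
$u_h$ the Steklov average of a function $u$ over the segment from $w$ to $w+hZ$.
Then
\begin{equation}\label{eq:intro}
(X+\phi Z)\phi_h=(\omega_X)_h-\frac{\big(\phi(\cdot+hZ)-\phi\big)^2}{2h}
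\end{equation}
is an identity between continuous functions. Its last term changes sign with $h$, so
integrating along a characteristic and letting $h\to0^\pm$ gives the broad property
(Proposition~\ref{prop:steklov}). This replaces the whole chain of reductions
described above. A reader who takes \cite{ADDL} for granted, as is done in
\cite{ADD23}, needs only this proposition and Peano's theorem.

We do not take \cite{ADDL} for granted, because the passage from characteristics to
the graph can be shortened too. Let $S$ be the space of all the directions $Z$.
Comparing two characteristics shows that $\phi$ is $1/2$-little H\"older along $S$
(Lemma~\ref{lem:holder}). Any two nearby points are joined by a chain of
characteristics, up to a quadratic error that lies in $S$. Uniform intrinsic
differentiability follows (Proposition~\ref{prop:uid}). Apart from standard
calculus, the only result we quote is Whitney's extension theorem. It is used once,
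to produce a defining function for a graph already known to be uniformly
differentiable.

Several ideas come from earlier work. In the plane, \eqref{eq:intro} integrated
along a characteristic is Dafermos' identity \cite[(3.4), (3.5)]{Daf06}, and the use
of the two signs of $h$ is his; see also \cite[Section 2]{CMP}. H\"older estimates
obtained by comparing two characteristics appear in \cite{BSC10b,BCSC15,CMP}, and
chains of characteristics in \cite{ASCV06,ADDL}. The routine implications in
Section~\ref{sec:main} follow the pattern of \cite{ASCV06,DD18,ADDL}. Our
contribution is to write Dafermos' identity as a pointwise identity on $\W$ itself,
where it gives the broad property with no selection of curves, and to organize the
rest modulo $S$, so that the structure constants of $\G$ play no role.

\section{Preliminaries}

\subsection{Carnot groups of step 2 in exponential coordinates}
We identify $\G$ with its Lie algebra $V_1\oplus V_2$, where $V_2=[V_1,V_1]$ is
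central. Thus
\[
p\cdot q=p+q+\tfrac12[p,q],\qquad p^{-1}=-p,\qquad
p\cdot z=z\cdot p=p+z\quad\text{for }z\in V_2.
\]
A vector $Y$ also denotes the left-invariant vector field
$p\mapsto Y+\frac12[p,Y]$, which is divergence free. Given a splitting with
$\dim\LL=1$, we choose a basis $X_1,\dots,X_m$ of $V_1$ such that
\[
\LL=\R X_1,\qquad \W=H\oplus V_2,\qquad H\coloneqq{\rm span}\{X_2,\dots,X_m\}.
\]
We fix a Euclidean norm $|\cdot|$ for which this basis is orthonormal, and write
$x(p)$ for the $V_1$-component of $p$. We also fix a homogeneous norm $\|p\|$; it is
comparable to $|x(p)|+|p-x(p)|^{1/2}$.

Throughout, $U\subseteq\W$ is open and $\phi\colon U\to\R\equiv\LL$ is continuous.
Its graph is the image of $\Phi(w)\coloneqq w\cdot\phi(w)X_1$. The datum
$\omega=(\omega_2,\dots,\omega_m)$ is a continuous map $U\to H\equiv\R^{m-1}$, and
$\omega_X\coloneqq\langle\omega,X\rangle$ for $X\in H$.

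\subsection{Projected vector fields}
For $X\in H$ we set
\[
Z_X\coloneqq[X_1,X],\qquad Z_j\coloneqq Z_{X_j},\qquad
S\coloneqq{\rm span}\{Z_2,\dots,Z_m\}\subseteq V_2.
\]
The conjugation $c_s(w)\coloneqq sX_1\cdot w\cdot(-sX_1)=w+s[X_1,w]$ is an
automorphism of $\W$ that fixes $V_2$ pointwise. We have
$w\cdot sX_1\cdot tX=(w\cdot tX+stZ_X)\cdot sX_1$. Hence, in the coordinates
$(w,s)\mapsto w\cdot sX_1$ on $\G$,
\begin{equation}\label{eq:fields}
X_1\text{ becomes }\partial_s,\qquad X\in H\text{ becomes }X+sZ_X,
\end{equation}
where the last expression acts on the variable $w$. The \emph{projected vector
fields} on $U$ are obtained by putting $s=\phi(w)$:
\[
D_X^\phi\coloneqq X+\phi Z_X,\qquad D_j^\phi\coloneqq D^\phi_{X_j}.
\]
An integral curve $\gamma$ of $D_X^\phi$ has $x(\gamma(t))=x(\gamma(0))+tX$, so that
$\gamma'=X+\frac12[\gamma(0),X]+\phi(\gamma)Z_X$. Integrating, we find that for any
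$s\in\R$
\begin{equation}\label{eq:curve}
\gamma(t)=\gamma(0)\cdot c_s(tX)
+\Big(\int_0^t\big(\phi(\gamma(r))-s\big)\de r\Big)Z_X.
\end{equation}

\subsection{Distributional, broad and broad* solutions}
\begin{defi}\label{def:solutions}
An integral curve $\gamma$ of $D_X^\phi$ is \emph{admissible} if
$(\phi\circ\gamma)'=\omega_X\circ\gamma$. The system $D^\phi\phi=\omega$ holds
\begin{itemize}
\item in the \emph{distributional sense} if $X_j\phi+\frac12Z_j(\phi^2)=\omega_j$ in
$\mathcal D'(U)$ for $j=2,\dots,m$;
\item in the \emph{broad sense} if, for every $X\in H$, every integral curve of
$D_X^\phi$ is admissible;
\item in the \emph{broad* sense} if for each $a_0\in U$ there are a neighbourhood $N$
of $a_0$, a time $\tau>0$ and a compact set $K\subset U$ such that, for all $w\in N$
and $j=2,\dots,m$, the field $D_j^\phi$ has an admissible integral curve
$E_j(w,\cdot)\colon[-\tau,\tau]\to K$ with $E_j(w,0)=w$.
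\end{itemize}
\end{defi}
In the last case the fields $D_j^\phi$ are bounded on $K$, so
\begin{equation}\label{eq:speed}
|E_j(w,t)-w|\le C|t|.
\end{equation}
By shrinking $N$ and $\tau$ we may therefore take $N$ and $K$ to be small concentric
balls, which is how the definition is phrased in \cite{ADD23}.

Left translations preserve Lebesgue measure and left-invariant vector fields.
Consequently, \emph{a left-invariant derivative, taken in distributions, commutes
with any average of left translates $u(q\cdot\,)$ over a compact set of $q$'s}. We
apply this first to mollification.

\begin{lem}\label{lem:smooth}
Let $u$ be continuous on an open subset of $\W$ or of $\G$. Let $Y_1,\dots,Y_k$ be
left-invariant fields of that group whose distributional derivatives $Y_iu$ are
continuous. On each relatively compact open subset there are smooth functions
$u^\eps$ with $u^\eps\to u$ and $Y_iu^\eps\to Y_iu$ uniformly. Moreover, along a
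$C^1$ curve with $\gamma'=\sum_i\alpha_iY_i(\gamma)$ and $\alpha_i$ continuous,
\[
(u\circ\gamma)'=\sum_i\alpha_i\,(Y_iu)\circ\gamma.
\]
\end{lem}
\begin{proof}
With a standard mollifier $\rho_\eps$, put
\[
u^\eps(p)\coloneqq\int\rho_\eps(q)u(q\cdot p)\de q
=\int\rho_\eps(q\cdot p^{-1})u(q)\de q.
\]
This function is smooth and $Y_iu^\eps=(Y_iu)^\eps$, which gives the first claim. For
the second, integrate the chain rule for $u^\eps$ along $\gamma$ and let $\eps\to0$.
\end{proof}

\subsection{Intrinsic differentiability and $C^1_{\rm H}$-hypersurfaces}
For $a,b\in U$ define $g(a,b)\in\W$ by
\begin{equation}\label{eq:g}
b=a\cdot c_{\phi(a)}\big(g(a,b)\big),\quad\text{that is,}\quad
\Phi(a)^{-1}\cdot\Phi(b)=g(a,b)\cdot(\phi(b)-\phi(a))X_1.
\end{equation}
Its horizontal part is $x(b)-x(a)$. The usual definitions (see \cite{DD18,ADDL}) can
be written as follows.

\begin{defi}
The function $\phi$ is \emph{uniformly intrinsically differentiable} at $a_0$, with
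\emph{intrinsic gradient} $\lambda\in H$, if
\begin{equation}\label{eq:uid}
\phi(b)-\phi(a)-\langle\lambda,x(b)-x(a)\rangle=o(\|g(a,b)\|)
\qquad\text{as }a,b\to a_0.
\end{equation}
It is \emph{intrinsically differentiable} at $a_0$ if this holds with $a=a_0$ fixed.
\end{defi}

A continuous function $f$ on an open subset of $\G$ is of class $C^1_{\rm H}$ if the
distributions $X_1f,\dots,X_mf$ are continuous. The graph of $\phi$ is a
\emph{$C^1_{\rm H}$-hypersurface with tangents complemented by $\LL$} if, near each
of its points, it is the zero set of such an $f$ with $X_1f\ne0$.

\begin{theorem}[Whitney's extension theorem, \cite{FSSC03}]\label{thm:whitney}
Let $F\subset\G$ be compact, and let $f_0\colon F\to\R$ and $k\colon F\to V_1$ be
continuous. Assume that
\[
f_0(q)-f_0(p)-\langle k(p),x(q)-x(p)\rangle=o(\|p^{-1}\cdot q\|)
\]
uniformly for $p,q\in F$ as $\|p^{-1}\cdot q\|\to0$. Then some
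$f\in C^1_{\rm H}(\G)$ satisfies $f=f_0$ and $X_jf=\langle k,X_j\rangle$ on $F$ for
$j=1,\dots,m$.
\end{theorem}

\section{Reduction of the main theorems to characteristics}

This section contains the two steps of the proof. Proposition~\ref{prop:steklov}
leads from distributions to characteristics, and Proposition~\ref{prop:uid} from
characteristics to differentiability.

\begin{prop}\label{prop:steklov}
Let $X\in H$ and $Z\coloneqq Z_X$. If $X\phi+\frac12Z(\phi^2)=\omega_X$ in
$\mathcal D'(U)$, then every integral curve $\gamma$ of $D_X^\phi$ is admissible.
\end{prop}
\begin{proof}
Fix $t_0<t_1$ and work in an open neighbourhood $U'\Subset U$ of
$\gamma([t_0,t_1])$. For $u\in C(U)$ and small $h\neq0$ set
\[
u_h(w)\coloneqq\frac1h\int_0^hu(w+rZ)\de r,\qquad
\Delta_hu(w)\coloneqq u(w+hZ)-u(w).
\]
Then $Zu_h=\Delta_hu/h$. Since $w+rZ=rZ\cdot w$ is a left translate of $w$, the
average commutes with $X$ and $Z$. Averaging the equation, we see that
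\[
X\phi_h=(\omega_X)_h-\frac{\Delta_h(\phi^2)}{2h}\qquad\text{and}\qquad
Z\phi_h=\frac{\Delta_h\phi}{h}
\]
are both continuous. As $\Delta_h(\phi^2)=2\phi\,\Delta_h\phi+(\Delta_h\phi)^2$,
\[
X\phi_h+\phi\,Z\phi_h=(\omega_X)_h-\frac{(\Delta_h\phi)^2}{2h}.
\]
By Lemma~\ref{lem:smooth}, the left-hand side evaluated on $\gamma$ is
$(\phi_h\circ\gamma)'$. Hence the number
\[
\phi_h(\gamma(t_1))-\phi_h(\gamma(t_0))
-\int_{t_0}^{t_1}(\omega_X)_h(\gamma(t))\de t
\]
is nonpositive for $h>0$ and nonnegative for $h<0$. As $h\to0$ it tends to
$\phi(\gamma(t_1))-\phi(\gamma(t_0))-\int_{t_0}^{t_1}\omega_X(\gamma(t))\de t$, which
must therefore vanish.
\end{proof}

\begin{lem}\label{lem:holder}
If $D^\phi\phi=\omega$ in the broad* sense and $a_0\in U$, then
\[
\phi(w+z)-\phi(w)=o(|z|^{1/2})\qquad\text{as }w\to a_0\text{ and }z\to0,\ z\in S.
\]
\end{lem}
\begin{proof}
Choose a basis of $S$ among the $Z_j$ and add the components of $z$ one at a time.
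This reduces the claim to $z=hZ_j$ with $Z_j\ne0$. Exchanging the two points if
necessary, we may assume $h>0$.

Fix $\eps>0$. By \eqref{eq:speed} there are $\sigma\in(0,\tau]$ and a neighbourhood
$N'\subseteq N$ of $a_0$ such that $|\omega_j(E_j(w,t))-\omega_j(a_0)|\le\eps/2$ for
$w\in N'$ and $|t|\le\sigma$. Shrink $N'$ so that the oscillation of $\phi$ on it is
at most $\eps\sigma$. For $w,w+hZ_j\in N'$ let $\gamma\coloneqq E_j(w,\cdot)$ and
$\tilde\gamma\coloneqq E_j(w+hZ_j,\cdot)$. By \eqref{eq:curve},
\[
\tilde\gamma(t)-\gamma(t)=\zeta(t)Z_j,\qquad
\zeta(t)\coloneqq h+\int_0^t\big(\phi(\tilde\gamma(r))-\phi(\gamma(r))\big)\de r.
\]
Both curves are admissible, so $|\zeta''|\le\eps$ on $[-\sigma,\sigma]$. Moreover
$\zeta'=0$ wherever $\zeta=0$, because the curves meet there.

Put $d\coloneqq|\phi(w+hZ_j)-\phi(w)|=|\zeta'(0)|\le\eps\sigma$. After replacing
$\zeta(t)$ by $\zeta(-t)$ if necessary, $\zeta'(0)=-d$. For $0\le t<d/\eps$ we have
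$\zeta'(t)\le-d+\eps t<0$, so $\zeta$ has no zero in this interval and stays
positive. Therefore
\[
0\le\zeta(d/\eps)\le h-\frac{d^2}{2\eps},
\]
that is, $d\le\sqrt{2\eps h}$.
\end{proof}

\begin{prop}\label{prop:uid}
If $D^\phi\phi=\omega$ in the broad* sense, then $\phi$ is uniformly intrinsically
differentiable at every $a_0\in U$, with intrinsic gradient $\omega(a_0)$.
\end{prop}
\begin{proof}
We first observe that every $g\in\W$ can be written as
\begin{equation}\label{eq:word}
g=(t_1X_{j_1})\cdots(t_\ell X_{j_\ell})+z,\qquad
z\in S,\quad |t_k|\le C\|g\|,\quad|z|\le C\|g\|^2,
\end{equation}
with all $j_k\ge2$, and with $\ell$ and $C$ independent of $g$. Indeed, if
$x(g)=\sum_{j\ge2}\xi_jX_j$, then $g-(\xi_2X_2)\cdots(\xi_mX_m)$ is an element of
$V_2$ of size $O(\|g\|^2)$. Expand it in a basis of $V_2$ chosen among the brackets
$[X_i,X_j]$ with $i<j$. The terms with $i=1$ make up $z$. Each other term
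$\alpha[X_i,X_j]$ equals $(tX_i)\cdot(t'X_j)\cdot(-tX_i)\cdot(-t'X_j)$, where
$tt'=\alpha$ and $|t|=|t'|$.

Now let $a,b\to a_0$. Set $s\coloneqq\phi(a)$, $g\coloneqq g(a,b)$ and
$r\coloneqq\|g\|\to0$, and decompose $g$ as in \eqref{eq:word}. Follow the chain of
admissible curves
\[
w_0\coloneqq a,\qquad w_k\coloneqq E_{j_k}(w_{k-1},t_k),\quad k=1,\dots,\ell.
\]
By \eqref{eq:speed} the chain is well defined for $a,b$ close to $a_0$, and it shrinks
to $a_0$. Admissibility gives $\phi-s=O(r)$ along the chain, and also
\begin{equation}\label{eq:chain}
\phi(w_\ell)-\phi(a)=\sum_kt_k\,\omega_{j_k}(a_0)+o(r)
=\langle\omega(a_0),x(b)-x(a)\rangle+o(r).
\end{equation}
By \eqref{eq:curve}, $w_k=w_{k-1}\cdot c_s(t_kX_{j_k})+z_k$ with $z_k\in S$ and
$|z_k|=O(r^2)$. Since $c_s$ is an automorphism that fixes the central subgroup $V_2$,
\[
w_\ell=a\cdot c_s(g-z)+\sum_kz_k=b-z+\sum_kz_k.
\]
So $b-w_\ell$ lies in $S$ and has size $O(r^2)$. Lemma~\ref{lem:holder} yields
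$\phi(b)-\phi(w_\ell)=o(r)$, and adding this to \eqref{eq:chain} proves
\eqref{eq:uid}.
\end{proof}

\section{Main theorems}\label{sec:main}

The next two theorems are \cite[Theorems 4.1 and 4.2]{ADD23}, and together they
contain Theorem~\ref{thm:intro}. In both, $\G=\W\cdot\LL$ is any splitting of any
step-2 Carnot group with $\dim\LL=1$, the set $U\subseteq\W$ is open, and
$\phi\colon U\to\LL$ is continuous.

\begin{theorem}\label{thm:broad}
Let $\omega\in C(U;\R^{m-1})$. A distributional solution of $D^\phi\phi=\omega$ is a
broad solution, and a broad solution is a broad* solution.
\end{theorem}
\begin{proof}
By linearity, a distributional solution satisfies
$X\phi+\frac12Z_X(\phi^2)=\omega_X$ for every $X\in H$, so
Proposition~\ref{prop:steklov} gives the first claim. For the second, let
$K\subset U$ be a closed Euclidean ball of centre $a_0$ and radius $2\delta$, and let
$M$ bound all the $|D_j^\phi|$ on $K$. By Peano's theorem, each $w$ with
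$|w-a_0|<\delta$ is the initial point of an integral curve
$[-\delta/M,\delta/M]\to K$ of $D_j^\phi$. This curve is admissible by assumption.
\end{proof}

\begin{theorem}\label{thm:char}
The following are equivalent. In {\rm(d)--(g)}, the condition is required for some
$\omega\in C(U;\R^{m-1})$.
\begin{itemize}
\item[(a)] The graph of $\phi$ is a $C^1_{\rm H}$-hypersurface with tangents
complemented by $\LL$.
\item[(b)] $\phi$ is uniformly intrinsically differentiable at every point of $U$.
\item[(c)] $\phi$ is intrinsically differentiable at every point of $U$, with
continuous intrinsic gradient.
\item[(d)] Each point of $U$ is the centre of a ball on which there are $C^1$
functions $\phi_\eps$ with $\phi_\eps\to\phi$ and
$D_j^{\phi_\eps}\phi_\eps\to\omega_j$ uniformly as $\eps\to0$, for $j=2,\dots,m$.
\item[(e)] $D^\phi\phi=\omega$ in the broad sense.
\item[(f)] $D^\phi\phi=\omega$ in the broad* sense.
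\item[(g)] $D^\phi\phi=\omega$ in the distributional sense.
\end{itemize}
In each of {\rm(d)--(g)}, $\omega$ is necessarily the intrinsic gradient of $\phi$.
\end{theorem}
\begin{proof}
(d)$\Rightarrow$(g)$\Rightarrow$(e)$\Rightarrow$(f)$\Rightarrow$(b). For the first
implication, pass to the limit in distributions in
$D_j^{\phi_\eps}\phi_\eps=X_j\phi_\eps+\frac12Z_j(\phi_\eps^2)$. The others are
Theorem~\ref{thm:broad} and Proposition~\ref{prop:uid}. The datum $\omega$ is the
same throughout, so the last assertion of the theorem follows as well.

\smallskip
(b)$\Rightarrow$(c). Let $\omega$ be the intrinsic gradient. In \eqref{eq:uid}, with
$\lambda=\omega(a_0)$, choose $b$ so that $g(a,b)=tX_j$. Divide by $t$ and let
$t\to0$ with $a$ fixed. This gives $\omega_j(a)-\omega_j(a_0)=o(1)$ as $a\to a_0$.

\smallskip
(c)$\Rightarrow$(e). Let $\omega$ be the intrinsic gradient and $\gamma$ an integral
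curve of $D_X^\phi$. It suffices to differentiate $\phi\circ\gamma$ at $t=0$. Put
$a\coloneqq\gamma(0)$ and $\mu(\rho)\coloneqq\sup_{|t|\le\rho}|\phi(\gamma(t))-\phi(a)|$.
By \eqref{eq:curve} with $s=\phi(a)$,
\[
\|g(a,\gamma(t))\|\le C\big(\rho+\sqrt{\rho\,\mu(\rho)}\,\big)
\qquad\text{for }|t|\le\rho.
\]
Differentiability at $a$ implies $|\phi(b)-\phi(a)|\le C\|g(a,b)\|$ for $b$ near $a$.
Hence $\mu\le C'(\rho+\sqrt{\rho\mu})$ for small $\rho$, which forces
$\mu(\rho)=O(\rho)$. Thus $\|g(a,\gamma(t))\|=O(|t|)$, and \eqref{eq:uid} becomes
$\phi(\gamma(t))-\phi(a)=t\,\omega_X(a)+o(t)$.

\smallskip
(b)$\Rightarrow$(a). The intrinsic gradient $\omega$ is continuous, as we have seen.
Let $B\subset U$ be a closed ball centred at $a_0$. On $F\coloneqq\Phi(B)$ put
$f_0\coloneqq0$ and $k(\Phi(a))\coloneqq X_1-\omega(a)$. For $p=\Phi(a)$ and
$q=\Phi(b)$,
\[
\langle k(p),x(q)-x(p)\rangle=\phi(b)-\phi(a)-\langle\omega(a),x(b)-x(a)\rangle.
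\]
By (b), the continuity of $\omega$ and compactness, this is $o(\|g(a,b)\|)$ uniformly
as $a-b\to0$ in $B$. Also $\|g(a,b)\|\le C\|p^{-1}\cdot q\|$ by \eqref{eq:g}, since
$\phi(b)-\phi(a)$ is a horizontal coordinate of $p^{-1}\cdot q$.
Theorem~\ref{thm:whitney} gives $f\in C^1_{\rm H}(\G)$ with $f=0$ and $X_1f=1$ on $F$.
Choose $\eta>0$ and then shrink $B$ so that $|\phi-\phi(a_0)|<\eta$ on $B$ and
$X_1f>0$ on the box
\begin{equation}\label{eq:box}
Q\coloneqq\{w\cdot sX_1: w\in B,\ |s-\phi(a_0)|\le\eta\}.
\end{equation}
In $Q$ the function $f$ is strictly increasing in $s$, by Lemma~\ref{lem:smooth}, so
it vanishes exactly for $s=\phi(w)$.

\smallskip
(a)$\Rightarrow$(d). Let $f$ define the graph near $\Phi(a_0)$. Up to a change of
sign, $X_1f\ge2\kappa>0$ on a box $Q$ as in \eqref{eq:box}, with
$|\phi-\phi(a_0)|<\eta$ on $B$. Then $f$ is negative on the face $s=\phi(a_0)-\eta$
and positive on the opposite one. For small $\eps$, the smooth functions $f^\eps$ of
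Lemma~\ref{lem:smooth} have the same signs on these faces, and $X_1f^\eps\ge\kappa$ on
$Q$. By the classical implicit function theorem, their zero set in $Q$ is the image of
a map $\Phi_\eps(w)=w\cdot\phi_\eps(w)X_1$ with $\phi_\eps$ smooth. Moreover
$|\phi_\eps-\phi|\le\kappa^{-1}\max_Q|f^\eps-f|\to0$. Differentiating
$f^\eps\circ\Phi_\eps=0$ along $D_j^{\phi_\eps}$ and using \eqref{eq:fields}, we get
\[
D_j^{\phi_\eps}\phi_\eps=-\frac{X_jf^\eps}{X_1f^\eps}\circ\Phi_\eps
\longrightarrow-\frac{X_jf}{X_1f}\circ\Phi\qquad\text{uniformly.}
\]
As in (d)$\Rightarrow$(g), the limit equals the distribution
$X_j\phi+\frac12Z_j(\phi^2)$. The limits obtained on different balls therefore agree,
and they define a continuous $\omega_j$ on $U$.
\end{proof}

\begin{rem}[Higher step]
Proposition~\ref{prop:steklov} rests on the fact that $\phi$ enters $D_X^\phi$ only
through the single term $\phi Z_X$. In the Engel group a term
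$\frac12\phi^2[X_1,[X_1,X]]$ appears as well, and Theorem~\ref{thm:char} is false
there \cite[Remark 4.5]{ADD23}. Our argument does not decide whether
Theorem~\ref{thm:broad} holds in that group.
\end{rem}

Finally, we recover the vertical regularity of \cite[Theorem 4.7]{ADD23}, which is
understood locally in $U$.

\begin{coroll}
Under any of the conditions of Theorem~\ref{thm:char}, one has
$\phi(w+z)-\phi(w)=o(|z|^{1/2})$ as $z\to0$ in $V_2$, uniformly for $w$ in compact
subsets of $U$.
\end{coroll}
\begin{proof}
Since $g(w,w+z)=z$ and $x(w+z)=x(w)$, this follows from (b) by compactness.
\end{proof}

\end{document}
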